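\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conditionA}{A\kern-0.1mm}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\vare{\varepsilon}
\def\geq{\geqslant}
\def\leq{\leqslant}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Aref}[1]{\textbf{A\ref{#1}}}

\begin{document}

\title[Sharp rate in the averaging principle]{Sharp strong rate in the averaging principle for slow-fast stochastic partial differential equations with H\"older continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

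\begin{abstract}
We determine the strong order of convergence in the averaging principle for a class of slow-fast stochastic partial differential equations with bounded drifts. If the slow and the fast drift are H\"older continuous in the slow variable with indices $\alpha$ and $\gamma$, the order is $\min\{1/2,\gamma,(\alpha+\gamma)/2\}$. The drifts need only be measurable in the fast variable, no dissipativity is imposed on them, and space-time white noise is allowed. Examples show that the order is optimal for all $\alpha$ and $\gamma$.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a separable Hilbert space. We study the system
\begin{equation}\label{main}
\left\{\begin{aligned}
dX^\vare_t&=[AX^\vare_t+B(X^\vare_t,Y^\vare_t)]dt+\sqrt{Q_1}\,dW^1_t, & X^\vare_0&=x,\\
dY^\vare_t&=\frac1\vare[AY^\vare_t+F(X^\vare_t,Y^\vare_t)]dt+\frac1{\sqrt\vare}\sqrt{Q_2}\,dW^2_t, & Y^\vare_0&=y.
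\end{aligned}\right.
\end{equation}
Here $\vare\in(0,1)$ separates the two time scales, $A$ is a negative selfadjoint operator, and $Q_1,Q_2$ are bounded non-negative selfadjoint operators. The noises $W^1,W^2$ are independent cylindrical Wiener processes on a filtered probability space $(\Omega,\mathscr F,\{\mathscr F_t\},\mathbb P)$.

According to the averaging principle, $X^\vare$ approaches the solution $\bar X$ of an equation that no longer contains the fast variable. For stochastic differential equations (SDEs) this goes back to Khasminskii \cite{K}, and for stochastic partial differential equations (SPDEs) to Cerrai and Freidlin \cite{CF} and Cerrai \cite{C}. For regular coefficients the best possible strong order is $1/2$. Br\'ehier \cite{Br} obtained it for regular noise and de Feo \cite{dF} for space-time white noise, both when $F$ does not depend on the slow variable. Ge, Sun and Xie \cite{GSX} treated smooth coefficients with multiplicative noise. R\"ockner, Xie and Yang \cite{RXY} obtained order $1/2$ for coupled systems that are only H\"older continuous in the fast variable; the arXiv version of their theorem asks for two derivatives in the slow variable and for $\Tr(-AQ_1)<\infty$.

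Less is known when the coefficients are irregular in the slow variable. Sun, Xie and Xie \cite{SXX} proved strong convergence for \eqref{main} with bounded H\"older continuous $B$ and $F$, assuming that $F$ is Lipschitz in $y$ with a constant smaller than the first eigenvalue of $-A$. Their theorem states no rate, and their proof bounds the moments of the error by a power of $\vare$ with exponent below $1/2$. In \cite[Remark 3.7]{SXX} they explain why their method needs the Lipschitz condition and why it misses the expected H\"older index of the averaged drift. Cerrai and Zhu \cite{CZ} allow much rougher $B$ and identify the limit points in law, again for Lipschitz and dissipative $F$. For SDEs whose coefficients are $\alpha$-H\"older in the slow variable, R\"ockner, Sun and Xie \cite{RSX} proved the strong order $\alpha/2$; see also \cite{RX}.

The aim of this paper is to find the exact order. Let $B$ and $F$ be bounded, H\"older continuous in $x$ with indices $\alpha$ and $\gamma$, and merely measurable in $y$. Under conditions on the linear part that are weaker than those of \cite{SXX}, we prove
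\begin{equation}\label{kappa}
\Big(\EE\sup_{t\in[0,T]}|X^\vare_t-\bar X_t|^p\Big)^{1/p}\leq C\vare^\kappa,\qquad
\kappa:=\min\Big\{\frac12,\ \gamma,\ \frac{\alpha+\gamma}2\Big\},
\end{equation}
with an extra logarithm in some cases when $Q_1$ does not commute with $A$. We also show that $\kappa$ cannot be increased for any $\alpha$ and $\gamma$. In particular, order $1/2$ is false in general in the setting of \cite{SXX}, but it holds as soon as both drifts are $1/2$-H\"older in the slow variable. For $\alpha=\gamma\leq1/2$ the order is $\alpha$, twice the order of \cite{RSX} (where the diffusion coefficients may also vary). The exponent does not depend on the roughness of the noise.

Section \ref{S2} contains the assumptions, the results and an outline of the method. The proofs are in Section \ref{S3}, and Section \ref{S4} treats stochastic heat equations.

The letters $C,c$ stand for positive constants that may vary between occurrences, and $u\lesssim v$ means $u\leq Cv$. They may depend on $T$, on the orders of the moments and on the data in the assumptions, but not on $\vare$ or on the initial values.

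\section{Notations and main results}\label{S2}

\subsection{Notations and assumptions}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $H$, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ when $p<\infty$. We put $\EE_s=\EE[\,\cdot\,|\mathscr F_s]$. For a function $\psi$, we denote by $\|\psi\|_\infty$ its supremum norm, by $[\psi]_a$ its $a$-H\"older seminorm, by $D\psi(z)v$ its derivative in the direction $v$, and by $\nu\psi$ its integral against a measure $\nu$.

\begin{conditionA}\label{A1}
$B,F:H\times H\to H$ are bounded and Borel, and for some $\alpha,\gamma\in(0,1]$,
$$\sup_{y\in H}[B(\cdot,y)]_\alpha+\sup_{y\in H}[F(\cdot,y)]_\gamma<\infty .$$
\end{conditionA}

We set
$$\eta=\alpha\wedge\gamma,\qquad \eta_0=\eta\wedge\tfrac12,\qquad \gamma_0=\gamma\wedge(1-\eta_0),$$
so that $\eta_0\leq\gamma_0$ and $\kappa=(\eta_0+\gamma_0)/2$.

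\begin{conditionA}\label{A2}
$Ae_k=-\lambda_ke_k$ for an orthonormal basis $\{e_k\}_{k\geq 1}$, where $0<\lambda_1\leq\lambda_2\leq\cdots\to\infty$.
\end{conditionA}

Let $\Pi_\lambda$ be the projection onto the span of $\{e_k:\lambda_k\leq\lambda\}$, and let $N(\lambda)$ be its rank.

\begin{conditionA}\label{A3}
For $i=1,2$ and $t>0$, the operator $Q_i(t)=\int_0^te^{sA}Q_ie^{sA}ds$ is of trace class and $\Lambda_i(t)=Q_i(t)^{-1/2}e^{tA}$ is well defined and bounded. There are $\rho_i\in(0,1)$ such that $\|\Lambda_i(t)\|\leq Ct^{-\rho_i}$ for $t\in(0,1]$.
\end{conditionA}

\begin{conditionA}\label{A4}
$\rho_1(1-\eta)<1/2$, and either $Q_1$ commutes with $A$ or $\int_0^1\|\Lambda_1(t)\|^{2-\eta}dt<\infty$.
\end{conditionA}

\begin{conditionA}\label{A5}
There is $\varsigma\in[0,1]$ with $\rho_2+\varsigma\gamma_0/2<1$ such that $|\Tr(\Xi Q_1)|\leq C\lambda^\varsigma\|\Xi\|$ for all $\lambda\geq\lambda_1$ and all operators $\Xi$ of rank at most $N(\lambda)$.
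\end{conditionA}

\begin{remark}\label{R1}
The hypotheses of \cite{SXX} imply \Aref{A1}--\Aref{A5}. There $B$ is also $\beta$-H\"older in $y$, the $Q_i(t)$ are of trace class, $\sum_k\lambda_k^{\zeta-1}<\infty$ for some $\zeta\in(0,1)$, and $\int_0^1\|\Lambda_i(t)\|^{1+\kappa_1}dt<\infty$ for some
$$\kappa_1\geq\max\{\alpha\wedge\beta\wedge\gamma,\ 1-\alpha\wedge(\beta\gamma)\}\geq1-\eta_0 .$$
Since $\|\Lambda_i(t)\|$ is non-increasing, \Aref{A3} holds with $\rho_i=(1+\kappa_1)^{-1}\leq(2-\eta_0)^{-1}$. Then \Aref{A4} follows from $(1-\eta_0)/(2-\eta_0)<1/2$ and $2-\eta\leq1+\kappa_1$. Finally, $N(\lambda)\lesssim\lambda$ and $1-\rho_2\geq(1-\eta_0)/(2-\eta_0)>\gamma_0/2$, which gives \Aref{A5} with $\varsigma=1$.
\end{remark}

A solution is a progressively measurable mild solution on some filtered probability space carrying the noises. Our estimates hold for every solution of \eqref{main}, so uniqueness for \eqref{main} plays no role. For existence, see \cite{DF,SXX} in the setting of Remark \ref{R1} and \cite{Ku} for measurable drifts. When $Q_1=Q_2=I$, existence follows from Girsanov's theorem.

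\subsection{Main results}

The frozen equation is
\begin{equation}\label{frozen}
dY_t=[AY_t+F(x,Y_t)]dt+\sqrt{Q_2}\,dW^2_t .
\end{equation}
Its transition semigroup $P^x_t$ is constructed in Subsection \ref{S32}.

\begin{theorem}\label{T1}
Assume \Aref{A1}--\Aref{A5}. Then $P^x_t$ has a unique invariant probability measure $\mu^x$, the map $\bar B(x)=\mu^xB(x,\cdot)$ is bounded and $\eta$-H\"older continuous, and
\begin{equation}\label{avg}
d\bar X_t=[A\bar X_t+\bar B(\bar X_t)]dt+\sqrt{Q_1}\,dW^1_t,\qquad\bar X_0=x,
\end{equation}
has a pathwise unique strong solution. Let $T>0$ and $p\geq1$. If $Q_1$ commutes with $A$, or if $\eta+\gamma>1$, then for all $x,y\in H$, all $\vare\in(0,1)$ and every solution of \eqref{main},
\begin{equation}\label{rate}
\Big\|\sup_{t\in[0,T]}|X^\vare_t-\bar X_t|\Big\|_p\leq C(1+|x|^2+|y|)\,\vare^\kappa .
\end{equation}
In the remaining case, \eqref{rate} holds with $(\vare\log(e+1/\vare))^\kappa$ in place of $\vare^\kappa$.
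\end{theorem}

\begin{theorem}\label{T2}
Let $\alpha,\gamma\in(0,1]$ and $T>0$, and let $A,Q_1,Q_2$ satisfy \Aref{A2} and \Aref{A3}. There are $B,F$ satisfying \Aref{A1}, with $B$ Lipschitz in $y$ and $F$ independent of $y$, such that for $x=y=0$,
$$\liminf_{\vare\to0}\ \vare^{-\kappa}\Big\|\sup_{t\in[0,T]}|X^\vare_t-\bar X_t|\Big\|_2>0 .$$
\end{theorem}

\begin{remark}
The drifts in Theorem \ref{T2} satisfy all the conditions that \cite{SXX} imposes on the drifts, so $\kappa$ is the exact exponent in that setting too. Two points are left open. We do not know whether the logarithm in Theorem \ref{T1} is needed. Also, if only the inequality $\rho_2+\varsigma\gamma_0/2<1$ in \Aref{A5} fails, our proof still gives a positive order (take $a,b$ small in \eqref{ab}), but we do not claim that this order is optimal.
\end{remark}

\subsection{Idea of proof}

Let $\nu_t$ be the law that the fast variable would have at time $t$ if the path of $X^\vare$ were prescribed in advance. We split
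\begin{equation}\label{split}
\begin{gathered}
B(X^\vare_t,Y^\vare_t)-\bar B(X^\vare_t)=U_t+V_t,\\
U_t=B(X^\vare_t,Y^\vare_t)-\nu_tB(X^\vare_t,\cdot),\qquad V_t=\nu_tB(X^\vare_t,\cdot)-\bar B(X^\vare_t).
\end{gathered}
\end{equation}
The term $U$ is a fluctuation. Its time integral is of order $\vare^{1/2}$, by a mixingale decomposition as in \cite{Mc}.

The term $V$ is a bias that depends on the slow path alone. Its leading part has the form $M_t[F(X^\vare_{t-h},\cdot)-F(X^\vare_t,\cdot)]$, with $M_t$ linear and $h\approx\vare$. At a fixed time this is only of size $\vare^{\gamma/2}$. After integration in time, however, the regularities of the two factors add, as in Young's integral \cite{Y}, and one gets $\vare^{(\eta+\gamma)/2}$. This requires time regularity $1/2$, which $X^\vare$ does not have in $H$ when the noise is rough. But Lipschitz functions of $X^\vare$ with finite-dimensional range do have it (Lemma \ref{Linc}). For reversible diffusions this fact is familiar from the Lyons--Zheng decomposition \cite{LZ}.

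It remains to show that \eqref{avg} is stable under small perturbations. Instead of Zvonkin's transformation we use L\^e's stochastic sewing argument \cite{Le}. It was applied to averaging by Hairer and Li \cite{HL}, and to H\"older drifts in Hilbert spaces by Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov \cite{ABGS}. For $Q_1=(-A)^{-r}$, the well-posedness of \eqref{avg} with an $\eta$-H\"older drift is contained in \cite{ABGS}.

\section{Proof of main results}\label{S3}

Subsection \ref{S31} collects estimates for processes with bounded drift. Subsections \ref{S32} and \ref{S33} deal with the frozen and the averaged equation, and Subsection \ref{S34} with $U$ and $V$. The two theorems are proved in Subsections \ref{S35} and \ref{S36}. Up to Subsection \ref{S35} we assume \Aref{A1}--\Aref{A5}.

Put $\delta=\rho_1(1-\eta)<1/2$ and fix $\theta\in(\delta,1/2)$. We choose $a,b,\sigma$ with
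\begin{equation}\label{ab}
0<a\leq b,\quad a\leq\eta,\quad b\leq\gamma,\quad\frac{a+b}2\leq1-\theta,\quad\frac{\varsigma b}2<\sigma<1-\rho_2 .
\end{equation}
If $\eta+\gamma\leq1$, we take $(a,b)=(\eta_0,\gamma_0)$. If $\eta+\gamma>1$, then $\eta_0+\gamma_0=1$, and we move $(a,b)$ slightly from $(\eta_0,\gamma_0)$ towards $(\eta,\gamma)$, so that $a+b>1$. Let
$$\omega(h)=h\ \text{ if $Q_1$ commutes with $A$},\qquad\omega(h)=h\log(e+1/h)\ \text{ otherwise}.$$
This function is increasing and concave, so $h\leq\omega(h)$ and $\omega(\tau h)\leq(1\vee\tau)\omega(h)$.

\subsection{Some a-priori estimates}\label{S31}

Let $Z^i_t=\int_0^te^{(t-s)A}\sqrt{Q_i}\,dW^i_s$ and $T^i_t\psi(z)=\EE\psi(e^{tA}z+Z^i_t)$. We omit $i$ in statements that hold for both values. Recall from \cite[Appendix B]{DZ} that $|\Lambda(t)v|$ is the least $L^2(0,t;H)$-norm of a control $w$ with
\begin{equation}\label{control}
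e^{tA}v=\int_0^te^{(t-u)A}\sqrt Q\,w_u\,du,
\end{equation}
and that the optimal control is linear in $v$. Hence $\|\Lambda(t)\|$ is non-increasing and $|\Lambda(t)v|\leq|\Lambda(t/2)e^{tA/2}v|$.

Let $\psi$ be an $s$-H\"older map from $H$ to a Hilbert space. For each $\ell>0$ there is a map $\psi_\ell$ into the same space with
\begin{equation}\label{Kir}
[\psi_\ell]_1\leq[\psi]_s\ell^{s-1},\qquad\|\psi-\psi_\ell\|_\infty\leq2[\psi]_s\ell^s .
\end{equation}
Indeed, restrict $\psi$ to a maximal $\ell$-separated set and extend it by Kirszbraun's theorem.

\begin{lemma}\label{LOU}
For bounded Borel $\psi:H\to H$ and $t>0$,
\begin{equation}\label{grad}
|DT_t\psi(z)v|\leq|\Lambda(t)v|\,(T_t|\psi|^2(z))^{1/2}.
\end{equation}
If $\psi$ is also $\eta$-H\"older, then
\begin{equation}\label{gradH}
\begin{aligned}
|DT_t\psi(z)v|&\lesssim[\psi]_\eta\|\Lambda(t)\|^{1-\eta}|v|,\\
|D^2T_t\psi(z)(v,w)|&\lesssim[\psi]_\eta\|\Lambda(t)\|^{1-\eta}|v|\,|\Lambda(t)w| .
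\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi(v)=\langle\Lambda(t)v,Q(t)^{-1/2}Z_t\rangle$, a centered Gaussian variable with variance $|\Lambda(t)v|^2$. By the Cameron--Martin formula (see \cite[Theorem 4]{DF}),
\begin{align*}
DT_t\psi(z)v&=\EE[\psi(e^{tA}z+Z_t)\xi(v)],\\
D^2T_t\psi(z)(v,w)&=\EE\big[\psi(e^{tA}z+Z_t)\big(\xi(v)\xi(w)-\EE\xi(v)\xi(w)\big)\big].
\end{align*}
This gives \eqref{grad}. It also bounds the two derivatives by $C\|\psi\|_\infty|\Lambda(t)v|$ and $C\|\psi\|_\infty|\Lambda(t)v||\Lambda(t)w|$. For Lipschitz $\psi$ they are bounded by $[\psi]_1|v|$ and, by the first formula, by $[\psi]_1|v||\Lambda(t)w|$. Now use \eqref{Kir} with $\ell=\|\Lambda(t)\|^{-1}$.
\end{proof}

We say that $X$ \emph{has drift} $v$ if $v$ is bounded and progressively measurable and $dX_t=(AX_t+v_t)dt+\sqrt Q\,dW_t$ in the mild sense. Constants may depend on the bound for $v$.

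\begin{lemma}\label{LIto}
Let $X$ have drift $v$, and let $\psi$ be bounded and Borel. For $s<t$,
\begin{equation}\label{Ito}
\EE_s\psi(X_t)=T_{t-s}\psi(X_s)+\int_s^t\EE_s[DT_{t-r}\psi(X_r)v_r]\,dr .
\end{equation}
If $X_0=z$, $t\leq T$ and $\psi\geq0$, then
\begin{equation}\label{Gir}
\EE\psi(X_t)\lesssim(T_t\psi^2(z))^{1/2},\qquad T_t\psi(z)\lesssim(\EE\psi^2(X_t))^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=e^{\mathrm i\langle k,\cdot\rangle}$ with $k$ a finite combination of the $e_j$. Then \eqref{Ito} is the finite-dimensional It\^o formula for $T_{t-r}\psi(X_r)$. Integrated over an event of $\mathscr F_s$, both sides of \eqref{Ito} are finite signed measures applied to $\psi$, by \eqref{grad} and $\rho<1$. These measures have the same Fourier transform, so \eqref{Ito} holds in general.

Put $t_n=t(1-2^{-n})$ and $k_n=\int_{t_n}^{t_{n+1}}e^{(t_{n+1}-r)A}v_rdr$. On $[t_{n+1},t_{n+2})$ let $w$ be the optimal control in \eqref{control} for the vector $k_n$, and let $w=0$ on $[0,t_1)$. Then $w$ is progressively measurable, and
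$$\int_0^te^{(t-r)A}v_rdr=\int_0^te^{(t-u)A}\sqrt Q\,w_udu,\qquad\int_0^t|w_u|^2du\lesssim\sum_n2^{-2n(1-\rho)}\lesssim1 .$$
By Girsanov's theorem, $X_t$ has law $T_t(z,\cdot)$ under an equivalent measure whose density and inverse density have bounded moments of all orders. The Cauchy--Schwarz inequality gives \eqref{Gir}.
\end{proof}

\begin{lemma}\label{Linc}
Let $X$ have a drift, be driven by $W^1$, and satisfy $X_t=x$ for $t\leq0$. Let $s\in(0,1]$ and $\psi:H\to H$ with $\|\psi\|_\infty+[\psi]_s\leq1$. Then for $p\geq1$, $\lambda\geq\lambda_1$, $t\in(0,T]$ and $h>0$,
$$\|\Pi_\lambda(\psi(X_t)-\psi(X_{t-h}))\|_p\lesssim m^s,\qquad m:=(1+|x|)\big[\omega(h)(\lambda^\varsigma+t^{-1})\big]^{1/2}.$$
\end{lemma}

\begin{proof}
The claim is trivial for $h\geq t/2$. Let $r=t-h>t/2$ and let $p$ be an integer. By \eqref{Kir} with $\ell=m$, it suffices to prove $\|g(X_t)-g(X_r)\|_p\lesssim m$ for every $1$-Lipschitz $g:H\to\Pi_\lambda H$.

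Up to an error $O(h)$, the variable $X_t$ is the sum of $e^{hA}X_r$ and a copy of $Z_h$ independent of $\mathscr F_r$. Apply \eqref{Gir} at time $r$ to truncations of $z\mapsto\EE|g(e^{hA}z+Z_h)-g(z)|^p$. With $n=2p$ we get
$$\|g(X_t)-g(X_r)\|_p\lesssim h+\|g(e^{tA}x+Z_t)-g(e^{rA}x+Z_r)\|_n .$$
We have $h+|e^{tA}x-e^{rA}x|\lesssim m$. Let $\zeta$ be an independent centered Gaussian variable with covariance $Q(t)-Q(r)$. Since $u\mapsto\Tr(e^{uA}Qe^{uA})$ is non-increasing, $\EE|\zeta|^2\leq(h/r)\Tr Q(r)$, so $\|\zeta\|_n\lesssim m$. After translating $g$, it therefore remains to show
\begin{equation}\label{gauss}
\|g(G)-g(G')\|_n^2\lesssim\omega(h)\lambda^\varsigma,\qquad G=Z_t,\quad G'=Z_r+\zeta .
\end{equation}

Both $G$ and $G'$ have covariance $Q(t)$. Their cross covariance is $Q(t)-\Sigma$, where
$$\Sigma=\int_r^te^{uA}Qe^{uA}du+\int_0^r(I-e^{hA})e^{uA}Qe^{uA}du .$$
For $\Xi$ of rank at most $N(\lambda)$, condition \Aref{A5} gives
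\begin{equation}\label{trace}
|\Tr(\Xi\Sigma)|\lesssim\omega(h)\lambda^\varsigma\|\Xi\| .
\end{equation}
In general this follows from $\|(I-e^{hA})e^{uA}\|\leq1\wedge(h/u)$. In the commuting case the second integral is the product of $Q$ and an operator of norm at most $h/2$.

By approximation we may assume that $g$ is smooth and depends on finitely many coordinates. Let $\tilde G$ be an independent copy of $G$, and put
$$(G_u,G'_u)=\sqrt u\,(G,G')+\sqrt{1-u}\,(\tilde G,\tilde G),\qquad\Phi(u)=\EE|g(G_u)-g(G'_u)|^n .$$
Only the cross covariance varies with $u$. Gaussian integration by parts therefore gives $\Phi'(u)=-\EE\Tr(\Xi_u\Sigma)$, where $\Xi_u$ is the mixed second derivative of $(z,z')\mapsto|g(z)-g(z')|^n$ at $(G_u,G_u')$. This mixed derivative involves only first derivatives of $g$. It has rank at most $N(\lambda)$ and norm at most $n^2|g(G_u)-g(G'_u)|^{n-2}$. By \eqref{trace}, $|\Phi'|\lesssim\omega(h)\lambda^\varsigma\Phi^{1-2/n}$. Since $\Phi(0)=0$, \eqref{gauss} follows.
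\end{proof}

\subsection{The frozen equation and exponential ergodicity}\label{S32}

Write $R_\tau=T^2_\tau$. Let $\mu=N(0,Q_2(\infty))$ be its invariant measure and $|\cdot|_q$ the norm of $L^q(\mu)$. Test functions are bounded and Borel, with values in $\RR$ or $H$.

We need time-dependent drifts. Let $\mathfrak F$ be the set of Borel maps $f:\RR\times H\to H$ with $\|f\|_\infty\leq\|F\|_\infty$. For $f\in\mathfrak F$ put $\mathcal D_u\psi=D\psi\,f_u$ and
\begin{equation}\label{Dyson}
P^f_{s,t}=R_{t-s}+\sum_{n\geq1}\int_{s<u_1<\dots<u_n<t}R_{u_1-s}\mathcal D_{u_1}R_{u_2-u_1}\cdots\mathcal D_{u_n}R_{t-u_n}\,du .
\end{equation}
By \eqref{grad}, $\mathcal D_uR_\tau$ has norm $O(\tau^{-\rho_2})$ for $\tau\leq1$, both for the supremum norm and on $L^q(\mu)$, $q\geq2$. Hence the series converges in these norms. Rearranging it gives $P^f_{s,t}=P^f_{s,u}P^f_{u,t}$ and
\begin{equation}\label{pert}
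P^f_{s,t}\psi-P^g_{s,t}\psi=\int_s^tP^f_{s,u}\big[DP^g_{u,t}\psi\,(f_u-g_u)\big]du,\qquad f,g\in\mathfrak F .
\end{equation}
Iterating \eqref{Ito} shows that every solution of $dY=(AY+f_t(Y))dt+\sqrt{Q_2}\,dW^2$ has transition operators $P^f_{s,t}$. For $f=F(x,\cdot)$ we write $P^x_\tau=P^f_{0,\tau}$.

\begin{proposition}\label{Perg}
The $P^f_{s,t}$ are Markov kernels. Uniformly in $f\in\mathfrak F$, with $\tau=t-s$,
\begin{align}
|P^f_{s,t}\psi(z)-P^f_{s,t}\psi(z')|&\lesssim e^{-c\tau}(1+|z|+|z'|)\|\psi\|_\infty,\label{mix}\\
\|DP^f_{s,t}\psi\|_\infty&\lesssim(1+\tau^{-\rho_2})\|\psi\|_\infty .\label{supgrad}
\end{align}
For every $q\geq2$ there is $q'\in[q,\infty)$ such that, for all bounded Borel $v:H\to H$,
\begin{equation}\label{Lq}
|DP^f_{s,t}\psi\,v|_q\lesssim\Upsilon(\tau)\,|\psi|_{q'}\,|(-A)^{-\sigma}v|_{q'},\qquad\Upsilon(\tau):=\tau^{-\rho_2-\sigma}e^{-c\tau}.
\end{equation}
\end{proposition}

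\begin{proof}
If $f$ is Lipschitz, the equation has a solution. So $P=P^f$ is Markov, and the mild formula and \eqref{Gir} give, for $\psi\geq0$,
\begin{equation}\label{Lyap}
\int|z'|\,P_{s,t}(z,dz')\leq e^{-\lambda_1\tau}|z|+K_0,\qquad R_1\psi\lesssim(P_{s,s+1}\psi^2)^{1/2},
\end{equation}
with constants independent of $f$. The series \eqref{Dyson} is continuous under bounded pointwise convergence of $f$ and of $\psi$. Moreover, $\mathfrak F$ is the smallest set that contains its Lipschitz elements and is closed under pointwise limits. Hence these properties hold for all $f\in\mathfrak F$. (This monotone class argument is the one of \cite{Ku}.) Estimate \eqref{supgrad} follows from the series for $\tau\leq1$, and from $P_{s,t}=P_{s,s+1}P_{s+1,t}$ for $\tau>1$.

For \eqref{mix} we follow Hairer and Mattingly \cite{HM}. Let $r_0=4K_0/(1-e^{-\lambda_1})$. For $|z|\leq r_0$ and Borel $E$, the Cameron--Martin formula and \eqref{Lyap} give
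$$R_1(0,E)\lesssim R_1(z,E)^{1/2}\lesssim P_{s,s+1}(z,E)^{1/4}.$$
Apply this to $(z,E)$ and to $(z',E^c)$. It follows that, for some $c_0>0$,
$$\sup_E|P_{s,s+1}(z,E)-P_{s,s+1}(z',E)|\leq1-c_0\qquad\text{if }|z|,|z'|\leq r_0 .$$
Put $d(z,z')=1_{z\neq z'}\big(2+c_0(|z|+|z'|)/(2K_0)\big)$. Under a maximal coupling of the two kernels, the mean of $d$ is at most
\begin{align*}
&2-c_0+\frac{c_0}{2K_0}e^{-\lambda_1}(|z|+|z'|)&&\text{if }|z|+|z'|\leq r_0,\\
&2+\frac{c_0}{2K_0}\,\frac{1+e^{-\lambda_1}}2(|z|+|z'|)&&\text{if }|z|+|z'|>r_0 .
\end{align*}
In both cases this is at most $\vartheta\,d(z,z')$, with $\vartheta<1$ independent of $f$ and $s$. Iteration gives \eqref{mix}.

Let $\mathcal N\psi(z)=\sup\{|D\psi(z)v|:|(-A)^{-\sigma}v|\leq1\}$. For $\tau\leq1$ we have
$$|\Lambda_2(\tau)v|\leq|\Lambda_2(\tau/2)e^{\tau A/2}v|\lesssim\tau^{-\rho_2-\sigma}|(-A)^{-\sigma}v| .$$
Since $\rho_2+\sigma<1$, \eqref{grad} and \eqref{Dyson} give $|\mathcal NP_{s,t}\psi|_{2q}\lesssim\tau^{-\rho_2-\sigma}|\psi|_{2q}$ for $\tau\leq1$. For $\tau>1$ write $P_{s,t}=P_{s,s+1}P_{s+1,t}$. This yields
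$$|\mathcal NP_{s,t}\psi|_{2q}\lesssim e^{C\tau}|\psi|_{2q},\qquad|\mathcal NP_{s,t}\psi|_{2q}\lesssim e^{-c\tau}\|\psi\|_\infty ,$$
where for the second bound we subtract the constant $P_{s+1,t}\psi(0)$ and use \eqref{mix}. If $|\psi|_{q'}=1$, split $\psi$ according to whether $|\psi|\leq K:=e^{c\tau/2}$. The two bounds give
$$|\mathcal NP_{s,t}\psi|_{2q}\lesssim Ke^{-c\tau}+K^{1-q'/(2q)}e^{C\tau}\lesssim e^{-c\tau/2}$$
for $q'$ large. H\"older's inequality gives \eqref{Lq}, with a smaller $c$.
\end{proof}

By \eqref{pert}, the invariance of $\mu$ under $R$, and \eqref{Lq}, the limit
$$\nu^f_t\psi:=\lim_{s\to-\infty}\mu P^f_{s,t}\psi=\mu\psi+\int_{-\infty}^t\mu\big[DP^f_{u,t}\psi\,f_u\big]du$$
exists in total variation. Thus $\nu^f_t$ is a probability measure that depends only on $(f_u)_{u\leq t}$. For some $q_0\in[2,\infty)$ it satisfies
\begin{equation}\label{nu}
\nu^f_t=\nu^f_sP^f_{s,t},\qquad\int|z|\,\nu^f_t(dz)\leq K_0,\qquad|\nu^f_t\psi|\lesssim|\psi|_{q_0}.
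\end{equation}
Integrate \eqref{pert} against $\nu^f_s$ and let $s\to-\infty$. By \eqref{mix},
\begin{equation}\label{nupert}
\nu^f_t\psi-\nu^g_t\psi=\int_{-\infty}^t\nu^f_u\big[DP^g_{u,t}\psi\,(f_u-g_u)\big]du .
\end{equation}
For $f=F(x,\cdot)$, the measure $\mu^x:=\nu^f_0$ is invariant for $P^x$. It is the only invariant probability measure, since $P^x_\tau\psi\to\mu^x\psi$ pointwise by \eqref{mix}.

\subsection{The averaged equation and its stability}\label{S33}

From \eqref{nupert}, \eqref{nu} and \eqref{Lq} we get $|\mu^x\psi-\mu^{x'}\psi|\lesssim|x-x'|^\gamma\|\psi\|_\infty$. Hence $\bar B$ is bounded and $\eta$-H\"older continuous. This is the index expected in \cite[Remark 3.7]{SXX}.

\begin{proposition}\label{Pstab}
Let $p>1/\theta$. Let $X^1,X^2$ start from $x$, be driven by $W^1$, and have drifts $\bar B(X^j_t)+g^j_t$. Suppose that
$$\Big\|\int_s^te^{(t-r)A}(g^1_r-g^2_r)dr\Big\|_p\leq K(t-s)^\theta,\qquad0\leq s<t\leq T .$$
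Then $\|\sup_{t\leq T}|X^1_t-X^2_t|\|_p\lesssim K$. Moreover, \eqref{avg} has a pathwise unique strong solution.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We claim that for $u<r\leq T$ and $\mathscr F_u$-measurable $k,k'$,
\begin{equation}\label{two}
\big|\EE_u\big[\bar B(X^2_r+e^{(r-u)A}k)-\bar B(X^2_r+e^{(r-u)A}k')\big]\big|\lesssim(r-u)^{-\delta}|k-k'| .
\end{equation}
After time $u$, the process $X^2_\cdot+e^{(\cdot-u)A}k$ has the same drift as $X^2$. By \eqref{Ito} and \eqref{gradH}, with $h=r-u$, the left side of \eqref{two} is at most
$$C|k-k'|\Big(h^{-\delta}+\int_0^h\|\Lambda_1(v)\|^{1-\eta}\,\|\Lambda_1(v)e^{(h-v)A}\|\,dv\Big).$$
The integral is bounded under the second alternative in \Aref{A4}. Under the first, we may assume $Q_1e_j=q_je_j$. Then $e^{-2\lambda_jt}\leq q_jt|\Lambda_1(t)e_j|^2\leq1$, so $\|\Lambda_1(v)e^{wA}\|\leq(w/v)^{1/2}\|\Lambda_1(w)\|$. The integral is then at most
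$$C\int_0^hv^{-\delta-1/2}(h-v)^{1/2-\rho_1}dv\lesssim h^{-\delta}.$$
This proves \eqref{two}.

\textbf{Step 2.} Put $\Gamma=X^1-X^2$ and $\Gamma_{s,t}=\Gamma_t-e^{(t-s)A}\Gamma_s$. For an interval $J$ let
$$m_J=\sup_{t\in J}\|\Gamma_t\|_p,\qquad n_J=\sup_{s<t\text{ in }J}(t-s)^{-\theta}\|\Gamma_{s,t}\|_p .$$
Both are finite because the drifts are bounded. Fix $[s,t]\subset J$. For $s\leq u<v\leq t$ define
$$\mathcal A_{u,v}=\EE_u\int_u^ve^{(t-r)A}\big[\bar B(X^2_r+e^{(r-u)A}\Gamma_u)-\bar B(X^2_r)\big]dr .$$
Let $w=(u+v)/2$ and $\mathcal E_{u,v}=\mathcal A_{u,w}+\mathcal A_{w,v}-\mathcal A_{u,v}$. Using \eqref{two} at time $u$, and then at time $w$ with $k=\Gamma_w$ and $k'=e^{(w-u)A}\Gamma_u$, we get
$$\|\mathcal A_{u,v}\|_p+\|\mathcal E_{u,v}\|_p\lesssim(v-u)^{1-\delta}m_J,\qquad\|\EE_u\mathcal E_{u,v}\|_p\lesssim(v-u)^{1-\delta+\theta}n_J .$$
Let $\mathcal S_n$ be the sum of $\mathcal A_{u,v}$ over the $n$-th dyadic partition of $[s,t]$. The variables $\mathcal E_{u,v}-\EE_u\mathcal E_{u,v}$ are martingale differences, so Burkholder's inequality gives
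$$\|\mathcal S_{n+1}-\mathcal S_n\|_p\lesssim2^{-n(1/2-\delta)}(t-s)^{1-\delta}m_J+2^{-n(\theta-\delta)}(t-s)^{1-\delta+\theta}n_J .$$
Also $\mathcal S_n\to\int_s^te^{(t-r)A}[\bar B(X^1_r)-\bar B(X^2_r)]dr$ in $L^p$. Indeed, replacing $X^2_r+e^{(r-u)A}\Gamma_u$ by $X^1_r$ costs $O(2^{-n\eta})$, and removing the conditional expectations costs $O(2^{-n/2})$.

Summing over $n$, we obtain for $J=[S,S+\tau]$
$$n_J\lesssim K+\tau^{1-\delta-\theta}m_J+\tau^{1-\delta}n_J,\qquad m_J\leq\|\Gamma_S\|_p+\tau^\theta n_J .$$
For a fixed small $\tau$ this gives $m_J+n_J\lesssim K+\|\Gamma_S\|_p$. Finitely many iterations yield $n_{[0,T]}\lesssim K$. Finally, $\Gamma$ is continuous and $e^{tA}$ is a contraction, so dyadic chaining gives
$$\Big\|\sup_{t\leq T}|\Gamma_t|\Big\|_p\leq\sum_{n\geq0}\Big\|\max_{0\leq j<2^n}|\Gamma_{j2^{-n}T,(j+1)2^{-n}T}|\Big\|_p\lesssim K\sum_{n\geq0}2^{n/p-n\theta}\lesssim K .$$

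\textbf{Step 3.} Taking $g^1=g^2=0$ gives pathwise uniqueness. For existence, let $X^{(n)}$ have the delayed drift $\bar B(X^{(n)}_{t-1/n})$, with $X^{(n)}_t=x$ for $t\leq0$. It is constructed step by step and is adapted to $W^1$. Since the drifts are uniformly bounded, $\sup_{t\leq T}\|X^{(n)}_t-X^{(n)}_{t-1/n}\|_p\to0$. The estimate just proved shows that $X^{(n)}$ is a Cauchy sequence, and its limit solves \eqref{avg}.
\end{proof}

\subsection{Construction of an auxiliary process}\label{S34}

Write $(X,Y)=(X^\vare,Y^\vare)$, set $X_t=x$ for $t<0$, and put $f_t=F(X_t,\cdot)$. We define the adapted measure-valued process
$$\nu_t:=\nu^{\tilde f}_{t/\vare},\qquad\tilde f_u=f_{\vare u},$$
and let $U,V$ be as in \eqref{split}. The mild formula for $Y$ gives $\sup_t\|Y_t\|_p\lesssim1+|y|$.

\begin{lemma}\label{LU}
For $p\geq2$ and $0\leq s<t\leq T$,
$$\Big\|\int_s^tU_rdr\Big\|_p\lesssim(1+|y|)\,\vare^{1/2}(t-s)^{1/2}.$$
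\end{lemma}

\begin{proof}
\textbf{Step 1: the system without slow drift.} Let $\mathcal R_t=T^1_t\otimes R_{t/\vare}$ act on functions on $H\times H$, and let $D_1,D_2$ be the derivatives in the two variables. With $Z^z_t=e^{tA}z+Z^1_t$, define
$$S_t(z,z')=\EE\big[P^g_{0,t/\vare}B(Z^z_t,\cdot)(z')\big],\qquad g_u=F(Z^z_{\vare u},\cdot).$$
By \eqref{mix},
\begin{equation}\label{Smix}
|S_t(z,z')-S_t(z,z'')|\lesssim e^{-ct/\vare}(1+|z'|+|z''|).
\end{equation}
By \eqref{pert} with $f=0$ and the Markov property of $Z^z$,
\begin{equation}\label{Seq}
S_t=\mathcal R_tB+\int_0^t\mathcal R_{t-u}G_u\,du,\qquad G_u:=\vare^{-1}D_2S_u\,F .
\end{equation}
Differentiating \eqref{pert} and using \eqref{supgrad} twice, we get for any $g,g'\in\mathfrak F$
$$\|D(P^g_{0,\tau}-P^{g'}_{0,\tau})\psi\|_\infty\lesssim(1+\tau)(1+\tau^{-\rho_2})\|g-g'\|_\infty\|\psi\|_\infty .$$
Since $|Z^{z_1}_t-Z^{z_2}_t|\leq|z_1-z_2|$, it follows that
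$$\sup_{z'}[G_u(\cdot,z')]_\eta\lesssim\vare^{-1}(1+u/\vare)\big(1+(u/\vare)^{-\rho_2}\big).$$
Inserting this and \eqref{gradH} into \eqref{Seq} gives
\begin{equation}\label{Sgrad}
\|D_1S_t\|_\infty\lesssim t^{-\delta}(1+t/\vare)^2,\qquad t\leq T .
\end{equation}

\textbf{Step 2: conditional expectations.} Let $\langle\psi\rangle_t$ denote either $\psi(X_t,Y_t)$ or $\nu_t\psi(X_t,\cdot)$. Put $\mathcal K_r\psi=D_1\psi\,B(X_r,Y_r)+\vare^{-1}D_2\psi\,F$. In both cases,
\begin{equation}\label{Ito2}
\EE_s\langle\psi\rangle_t=\langle\mathcal R_{t-s}\psi\rangle_s+\int_s^t\EE_s\langle\mathcal K_r\mathcal R_{t-r}\psi\rangle_r\,dr .
\end{equation}
As in Lemma \ref{LIto}, it suffices to check this for a product $\psi_1(z)\psi_2(z')$ of exponentials. In the first case it is It\^o's formula, since $W^1$ and $W^2$ are independent. In the second case, \eqref{nu} and \eqref{pert} with $g=0$ show that $r\mapsto\nu_rR_{(t-r)/\vare}\psi_2$ is absolutely continuous, with derivative $\vare^{-1}\nu_r[DR_{(t-r)/\vare}\psi_2\,f_r]$. The product rule then gives \eqref{Ito2}.

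Apply \eqref{Ito2} to $B$ at time $t$ and to $G_{t-u}$ at time $u$. Integrate the second identity over $u\in(s,t)$ and add the two. By \eqref{Seq}, the terms containing $G$ cancel, and
$$\EE_s\langle B\rangle_t=\langle S_{t-s}\rangle_s+\int_s^t\EE_s\langle D_1S_{t-r}\,B(X_r,Y_r)\rangle_r\,dr .$$
Subtract the two versions of this formula. By \eqref{Smix}, \eqref{Sgrad} and \eqref{nu},
\begin{equation}\label{cond}
\|\EE_sU_t\|_p\lesssim(1+|y|)e^{-c(t-s)/\vare}+(t-s)^{1-\delta}\big(1+(t-s)/\vare\big)^2 .
\end{equation}

\textbf{Step 3: martingale decomposition.} Let $u=t-s$. Since $U$ is bounded, we may assume $u\geq\vare$. Put $t_j=s+j\vare$ and $\xi_j=\int_{t_j}^{t_{j+1}\wedge t}U_rdr$ for $0\leq j<u/\vare$, and let $L=\lceil c^{-1}\log(1/\vare)\rceil$. Then $|\xi_j|\lesssim\vare$, and by \eqref{cond},
$$\|\EE_{t_{j-k}}\xi_j\|_p\lesssim(1+|y|)\,\vare\,(e^{-ck}+\vare^{1-\delta}L^3),\qquad0\leq k\leq j\wedge L .$$
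Write
$$\xi_j=\sum_{k=0}^{j\wedge L}(\EE_{t_{j-k+1}}-\EE_{t_{j-k}})\xi_j+\EE_{t_{j-j\wedge L}}\xi_j .$$
For fixed $k$, the terms of the sum are martingale differences in $j$. Burkholder's inequality, followed by summation over $k$, bounds their total contribution by
$$C(1+|y|)(\vare u)^{1/2}(1+\vare^{1-\delta}L^4).$$
The last terms contribute at most $C(1+|y|)(\vare+u\vare+u\vare^{1-\delta}L^3)$. Since $\delta<1/2$, we have $\vare^{1-\delta}L^4\lesssim\vare^{1/2}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{LV}
Put $\mathbf e(\vare)=\vare^{1/2}+\omega(\vare)^{(a+b)/2}$. For $p\geq2$, $\lambda\geq\lambda_1$ and $0\leq s<t\leq T$,
$$\Big\|\Pi_\lambda\int_s^tV_rdr\Big\|_p\lesssim(1+|x|^2)\,\mathbf e(\vare)\,(t-s)^\theta\big(1+\lambda(t-s)\big)^{1/2}.$$
\end{lemma}

\begin{proof}
\textbf{Step 1: increments.} Let $q_1=q_0'$ and $q=q_1'$ be the exponents given by \eqref{Lq}. Put $\varphi_r=\Pi_\lambda B(X_r,\cdot)$ and
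$$d_F(r',r)=|(-A)^{-\sigma}(f_r-f_{r'})|_q,\qquad d_B(r',r)=|\varphi_r-\varphi_{r'}|_q .$$
We apply Lemma \ref{Linc} to $F(\cdot,z)$ and $B(\cdot,z)$ for each fixed $z$, and integrate in $z$ against $\mu$. For $F$ we use $(-A)^{-\sigma}=\sigma\int_{\lambda_1}^\infty l^{-\sigma-1}\Pi_l\,dl$ and $\sigma>\varsigma b/2$. For $r\in(0,T]$, $h>0$ and every finite $p$, this gives
\begin{equation}\label{dF}
\begin{aligned}
\|d_F(r-h,r)\|_p&\lesssim(1+|x|)\,(\omega(h)/r)^{b/2},\\
\|d_F(r-h,r)+d_B(r-h,r)\|_p&\lesssim(1+|x|)\,\big(\omega(h)(\lambda+1/r)\big)^{a/2}.
\end{aligned}
\end{equation}
Put $u=t-s$ and
$$\mathcal W=(1+|x|^2)\int_s^t(\lambda+1/r)^{a/2}r^{-b/2}dr .$$
By \eqref{ab}, $\mathcal W\lesssim(1+|x|^2)u^\theta(1+\lambda u)^{1/2}$. It therefore suffices to bound the norm in the lemma by $C(\vare u)^{1/2}+C\omega(\vare)^{(a+b)/2}\mathcal W$.

\textbf{Step 2: expansion.} Fix $r$ and use \eqref{nupert} with the time-independent drift $g=f_r$. This gives
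$$\Pi_\lambda V_r=\int_0^\infty\nu_{r-\vare\tau}\Theta_{r,\tau}\,d\tau,\qquad\Theta_{r,\tau}=DP^{X_r}_\tau\varphi_r\,(f_{r-\vare\tau}-f_r).$$
A second application gives
$$(\nu_{r-\vare\tau}-\mu^{X_r})\Theta_{r,\tau}=\int_0^\infty\nu_{r-\vare(\tau+\tau')}\big[DP^{X_r}_{\tau'}\Theta_{r,\tau}\,(f_{r-\vare(\tau+\tau')}-f_r)\big]d\tau' .$$
By \eqref{nu} and \eqref{Lq}, the last integrand is at most
$$C\,\Upsilon(\tau)\Upsilon(\tau')\,d_F(r-\vare\tau,r)\,d_F(r-\vare(\tau+\tau'),r).$$
By \eqref{dF}, the integral of this over $\tau,\tau'>0$ and $r\in(s,t)$ has $L^p$-norm at most $C\omega(\vare)^{(a+b)/2}\mathcal W$.

It remains to estimate $\int_0^\infty I_\tau(\vare\tau)d\tau$, where
$$I_\tau(h)=\int_s^tM_r[f_r-f_{r-h}]dr,\qquad M_r[v]=\mu^{X_r}\big[DP^{X_r}_\tau\varphi_r\,v\big].$$
Let $\Upsilon_1(\tau)=(1+\tau)\Upsilon(\tau)$. Then $|M_r[v]|\lesssim\Upsilon_1(\tau)\|v\|_\infty$, and we claim that
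\begin{equation}\label{M}
|M_r[v]-M_{r'}[v]|\lesssim\Upsilon_1(\tau)\,(d_F+d_B)(r',r)\,|(-A)^{-\sigma}v|_q .
\end{equation}
To see this, change the measure, the function $\varphi$ and the semigroup one at a time. For the measure, \eqref{nupert}, \eqref{nu} and \eqref{Lq} give $|(\mu^{X_r}-\mu^{X_{r'}})\psi|\lesssim d_F(r',r)|\psi|_{q_1}$, and we apply \eqref{Lq} once more. For $\varphi$, we use \eqref{nu} and \eqref{Lq} directly. For the semigroup, we differentiate \eqref{pert}, apply \eqref{Lq} twice, and use $\int_0^\tau\Upsilon(w)\Upsilon(\tau-w)dw\lesssim\Upsilon_1(\tau)$.

\textbf{Step 3: cancellation in time.} Fix $\tau$, write $I=I_\tau$, and put $\Psi_r=M_r[f_r-f_{r-h}]$. A change of variables gives
$$I(2h)-2I(h)=\int_s^t(M_r-M_{r-h})[f_{r-h}-f_{r-2h}]dr+\int_{s-h}^s\Psi_rdr-\int_{t-h}^t\Psi_rdr .$$
Use \eqref{M}, \eqref{dF} and $d_F(r-2h,r-h)\leq d_F(r-2h,r)+d_F(r-h,r)$. Then
$$\|I(2h)-2I(h)\|_p\lesssim\Upsilon_1(\tau)\big(\omega(h)^{(a+b)/2}\mathcal W+h\big),\qquad h>0 .$$
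Also $|I(h)|\lesssim\Upsilon_1(\tau)u$ for every $h$. For $h<u$, choose $n$ with $2^{n-1}h<u\leq2^nh$ and write
$$I(h)=2^{-n}I(2^nh)-\sum_{j=0}^{n-1}2^{-j-1}\big(I(2^{j+1}h)-2I(2^jh)\big).$$
We have $(a+b)/2<1$, $\omega(2^jh)\leq2^j\omega(h)$ and $nh\lesssim(hu)^{1/2}$. Hence
$$\|I(h)\|_p\lesssim\Upsilon_1(\tau)\big(\omega(h)^{(a+b)/2}\mathcal W+(hu)^{1/2}\big).$$
For $h\geq u$ this bound is immediate. Taking $h=\vare\tau$ and integrating in $\tau$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{S35}

The statements about $\mu^x$, $\bar B$ and $\bar X$ were proved in Subsections \ref{S32} and \ref{S33}. For the rate we may assume $p>1/\theta$. Put $K=(1+|x|^2+|y|)\mathbf e(\vare)$, $g=U+V$ and $J_r=\int_r^tg_wdw$. By Lemmas \ref{LU} and \ref{LV},
$$\|\Pi_\lambda J_{t-u}\|_p\lesssim Ku^\theta(1+\lambda u)^{1/2}.$$
The spectral formulas
$$e^{uA}=\int_0^\infty ue^{-u\lambda}\Pi_\lambda\,d\lambda,\qquad-Ae^{uA}=\int_0^\infty(u\lambda-1)e^{-u\lambda}\Pi_\lambda\,d\lambda$$
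then give $\|e^{uA}J_{t-u}\|_p\lesssim Ku^\theta$ and $\|Ae^{uA}J_{t-u}\|_p\lesssim Ku^{\theta-1}$. Integrating by parts,
$$\Big\|\int_s^te^{(t-r)A}g_rdr\Big\|_p=\Big\|e^{(t-s)A}J_s-\int_s^tAe^{(t-r)A}J_rdr\Big\|_p\lesssim K(t-s)^\theta .$$
By \eqref{split}, $X^\vare$ has drift $\bar B(X^\vare_t)+g_t$. Proposition \ref{Pstab} therefore yields
$$\Big\|\sup_{t\leq T}|X^\vare_t-\bar X_t|\Big\|_p\lesssim(1+|x|^2+|y|)\,\mathbf e(\vare).$$
If $\eta+\gamma>1$, then $a+b>1$ and $\mathbf e(\vare)\lesssim\vare^{1/2}=\vare^\kappa$. Otherwise $(a+b)/2=\kappa\leq1/2$ and $\mathbf e(\vare)\lesssim\omega(\vare)^\kappa$. This proves the theorem. \qed

\subsection{Proof of Theorem \ref{T2}}\label{S36}

Write $x_1=\langle x,e_1\rangle$ and $y_1=\langle y,e_1\rangle$. We take
$$B(x,y)=G(x_1,y_1)e_2,\qquad F(x,y)=\lambda_1m(x_1)e_1,$$
with $G$ bounded and $|m|\leq1$. The equations are then triangular and can be solved explicitly.

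The processes $X^\vare$ and $\bar X$ have the same first coordinate $\xi$. It is a one-dimensional Ornstein--Uhlenbeck process started at $0$, and we put $\xi_t=0$ for $t<0$. It is non-degenerate, because \Aref{A3} forces $\langle Q_ie_1,e_1\rangle>0$. Let $\pi(d\tau)=\lambda_1e^{-\lambda_1\tau}d\tau$ on $(0,\infty)$. Uniformly for $t\in[T/2,T]$,
$$\langle Y^\vare_t,e_1\rangle=\zeta_t+m_t+O(\vare),\qquad m_t=\int m(\xi_{t-\vare\tau})\pi(d\tau).$$
Here $\zeta$ is a centered Ornstein--Uhlenbeck process on the time scale $\vare$, independent of $\xi$. Its variance is $v+O(\vare)$, where $v=\langle Q_2e_1,e_1\rangle/(2\lambda_1)$.

Under $\mu^x$, the coordinate $y_1$ has law $N(m(x_1),v)$. Let $\bar G(x_1)$ be the corresponding mean of $G(x_1,\cdot)$. Comparing the errors at times $T/2$ and $T$, we get $\sup_{t\leq T}|X^\vare_t-\bar X_t|\geq|J|/2$, where
$$J=\int_{T/2}^Te^{-\lambda_2(T-t)}\big[G(\xi_t,\langle Y^\vare_t,e_1\rangle)-\bar G(\xi_t)\big]dt .$$

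\textbf{Case 1: $\kappa=1/2$.} Take $m=0$ and $G=\sin y_1$, so that $\bar G=0$. We have
$$\EE[\sin\zeta_s\sin\zeta_t]=e^{-(\EE\zeta_s^2+\EE\zeta_t^2)/2}\sinh(\EE\zeta_s\zeta_t)\geq0 .$$
For small $\vare$ this is bounded below when $s,t\geq T/2$ and $|t-s|\leq\vare$. Hence $\EE J^2\geq c\vare$.

\smallskip
For the other two cases we use the Weierstrass functions
$$w_s(z)=(1-2^{-s})\sum_{n\geq0}2^{-ns}\cos(2^nz),\qquad s\in(0,1),$$
which are $s$-H\"older and bounded by $1$. We claim that for $r,r'\in[T/4,T]$ with $h=|r-r'|$ small,
\begin{equation}\label{Wei}
\EE\big[w_s(\xi_r)\big(w_{s'}(\xi_r)-w_{s'}(\xi_{r'})\big)\big]\geq ch^{(s+s')/2}.
\end{equation}
Expand both series. For powers $i,j$ of $2$, use
$$\EE[\cos(i\xi_r)\cos(j\xi_{r'})]=\frac12\sum_\pm\exp\Big(-\frac12\EE(i\xi_r\pm j\xi_{r'})^2\Big).$$
Unless $i=j$ and the sign is negative, the variance in the exponent is at least $c(i\vee j)^2$ for $r'$ near $r$. It is also Lipschitz in $r'$, with constant $C(i\vee j)^2$. So these terms contribute $O(h)$ in total to the left side of \eqref{Wei}. The remaining terms add up to a positive multiple of
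$$\sum_n2^{-n(s+s')}\Big(1-\exp\big(-4^n\EE|\xi_r-\xi_{r'}|^2/2\big)\Big).$$
Since $\EE|\xi_r-\xi_{r'}|^2\geq ch$, a single term with $4^n\approx1/h$ is at least $ch^{(s+s')/2}$. As $(s+s')/2<1$, this proves \eqref{Wei}. In the integrals against $\pi$ below, we apply \eqref{Wei} for $\tau\leq\vare^{-1/2}$; larger values of $\tau$ contribute $O(\vare)$.

\textbf{Case 2: $\alpha\leq\gamma$ and $\alpha+\gamma<1$.} Take $m=w_\gamma$ and $G=w_\alpha(x_1)\sin(y_1-m(x_1))$. Then \Aref{A1} holds and $\bar G=0$. Moreover, $\EE|m_t-m(\xi_t)|^3\lesssim\vare^{3\gamma/2}$. Averaging over $\zeta_t$ and linearizing the sine, we find
$$-\EE G(\xi_t,\langle Y^\vare_t,e_1\rangle)=e^{-v/2}\int\EE\big[w_\alpha(\xi_t)\big(w_\gamma(\xi_t)-w_\gamma(\xi_{t-\vare\tau})\big)\big]\pi(d\tau)+O(\vare^{3\gamma/2}+\vare).$$
Both error exponents exceed $(\alpha+\gamma)/2=\kappa$. So \eqref{Wei} gives $-\EE J\geq c\vare^\kappa$ for small $\vare$.

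\textbf{Case 3: $\gamma<\alpha$ and $\gamma<1/2$.} Take $m=w_\gamma$ and $G=\cos y_1$, so that $\bar G=e^{-v/2}\cos m$. Then
$$\EE J=e^{-v/2}\,\EE\int_{T/2}^Te^{-\lambda_2(T-t)}\big[\cos m_t-\cos m(\xi_t)\big]dt+O(\vare).$$
The cosine is uniformly concave on $[-1,1]$, and therefore
$$\cos m_t\geq\int\cos m(\xi_{t-\vare\tau})\pi(d\tau)+c\iint|m(\xi_{t-\vare\tau})-m(\xi_{t-\vare\tau'})|^2\pi(d\tau)\pi(d\tau').$$
In the time integral, the first term on the right cancels $\cos m(\xi_t)$ up to $O(\vare)$, as one sees by shifting $t$. Adding \eqref{Wei} to the same inequality with $r$ and $r'$ exchanged gives $\EE|m(\xi_r)-m(\xi_{r'})|^2\geq c|r-r'|^\gamma$. Hence $\EE J\geq c\vare^\gamma=c\vare^\kappa$ for small $\vare$.

The three cases cover all $\alpha$ and $\gamma$. \qed

\section{Application to example}\label{S4}

Let $\mathcal O\subset\RR^d$, $d\leq3$, be a bounded smooth domain. Take $H=L^2(\mathcal O)$ and let $A=\Delta$ be the Dirichlet Laplacian. Consider
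\begin{equation}\label{heat}
\left\{\begin{aligned}
dX^\vare&=[\Delta X^\vare+g_1(X^\vare,Y^\vare)]dt+(-\Delta)^{-r_1/2}dW^1,\\
dY^\vare&=\frac1\vare[\Delta Y^\vare+g_2(X^\vare,Y^\vare)]dt+\frac1{\sqrt\vare}(-\Delta)^{-r_2/2}dW^2,
\end{aligned}\right.
\end{equation}
where $r_i\in[0,1)$ and $r_i>d/2-1$. The functions $g_1,g_2:\RR^2\to\RR$ are bounded and Borel. They are H\"older continuous in the first argument, uniformly in the second, with indices $\alpha$ and $\gamma$. By H\"older's inequality, the associated Nemytskii operators satisfy \Aref{A1}.

Since $\lambda_k\asymp k^{2/d}$, condition \Aref{A2} holds and $\Tr Q_i(t)\leq\sum_k\lambda_k^{-1-r_i}<\infty$. Furthermore,
$$\|\Lambda_i(t)\|^2=\sup_k\frac{2\lambda_k^{1+r_i}}{e^{2\lambda_kt}-1}\lesssim t^{-1-r_i},$$
so \Aref{A3} holds with $\rho_i=(1+r_i)/2$. If $\Xi$ has rank at most $N(\lambda)$, then
$$|\Tr(\Xi Q_1)|\leq\|\Xi\|\sum_{\lambda_k\leq\lambda}\lambda_k^{-r_1}\lesssim\lambda^\varsigma\|\Xi\|\qquad\text{for every }\varsigma>(d/2-r_1)_+ .$$
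Thus \Aref{A4} and \Aref{A5} hold as soon as
\begin{equation}\label{excond}
\eta>\frac{r_1}{1+r_1},\qquad r_2+\gamma_0\,(d/2-r_1)_+<1 .
\end{equation}
Under \eqref{excond}, every solution of \eqref{heat} satisfies \eqref{rate}, without a logarithm.

The first inequality in \eqref{excond} is the condition under which \cite{ABGS} proves pathwise uniqueness for \eqref{avg} in this range of $r_1$. The second is automatic when $d\leq2$ and $r_2\leq r_1$. In dimension three both hold, for instance, for $\alpha=\gamma=1/2$, $r_1=4/5$ and $r_2=11/20$. For space-time white noise ($d=1$, $r_1=r_2=0$), all $\alpha,\gamma\in(0,1]$ are allowed.

The example of \cite[Section 4]{SXX} has $d=1$, $r_1,r_2\in(0,1/7)$ and
$$g_1(u,v)=\sin\big(\sqrt{|u|}+\sqrt{|v|}\big),\qquad g_2(u,v)=\tfrac12\cos\big(\sqrt{|u|}+|v|\big).$$
Here $\alpha=\gamma=1/2$, so the slow component converges with order $1/2$. This remains true with white noise, and with $g_2$ replaced by the discontinuous function $K\cos(\sqrt{|u|})\operatorname{sgn}(v)$ for any $K\in\RR$.

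\end{document}
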